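\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\rt}{rt}

\begin{document}
\title{Primitive Sets of Matrices without Zero Rows\\
and Columns Have Exponent $O(n^{5/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Primitive NZ Sets Have Exponent $O(n^{5/2})$}
\institute{}
\maketitle

\begin{abstract}
We prove that every primitive set of nonnegative $n\times n$ matrices without
zero rows and zero columns has a positive product of length $O(n^{5/2})$. The
general bounds known so far are cubic. The quadratic bound that would follow
from the \v{C}ern\'y conjecture remains open.

We first show that such sets can have subsets whose shortest extending words
are of quadratic length, so extending subsets one at a time cannot give the
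result. We then replace cardinality by a weight which grows on average under a
fixed family of short words, and we extend many subsets at once.

Finally, we show that for an irreducible set of stochastic matrices the
shortest product with a positive column is only $O(n^{5/2})$ longer than the
shortest reset word of its largest deterministic quotient. We also obtain the
bound $O(n^{5/2})$ for a class of synchronizing automata.
\end{abstract}

\section{Introduction}

Let $\M=\{M_a\mid a\in\Sigma\}$ be a finite set of nonnegative $n\times n$
matrices, $n\ge2$. We treat it as a nondeterministic automaton with the
\emph{states} $Q=\{1,\ldots,n\}$ and the \emph{alphabet} $\Sigma$. For a word
$w=a_1\ldots a_k$ we put $M_w=M_{a_1}\cdots M_{a_k}$ and
$qw=\{p\in Q\mid M_w[q,p]>0\}$. The \emph{image} and the \emph{preimage} of
$S\subseteq Q$ are
$$Sw=\bigcup_{q\in S}qw,\qquad Sw^{-1}=\{q\in Q\mid qw\cap S\ne\emptyset\}.$$
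Preimages commute with unions, and $S(uv)^{-1}=(Sv^{-1})u^{-1}$.

The set $\M$ is \emph{complete} if its matrices have no zero rows, and it is an
\emph{NZ set} if they have neither zero rows nor zero columns. If $\M$ is
complete, then $Qw^{-1}=Q$ for all $w$. The set is \emph{strongly connected}
(or irreducible) if for all $p,q\in Q$ there is a word $w$ with $p\in qw$; one
can then take $|w|\le n-1$. It is \emph{primitive} if some $M_w$ has all
entries positive, and the least length of such a word is the \emph{exponent}
$\exp(\M)$. By $\pc(\M)$ we denote the least length of a word $w$ such that
$M_w$ has a positive column, that is, $\{z\}w^{-1}=Q$ for some $z$. For a
complete deterministic automaton (DFA) $\mathcal{A}$ such words are the
\emph{reset words}, and their least length is written $\rt(\mathcal{A})$.

Primitive sets were introduced by Protasov and Voynov~\cite{PV}. In general
their exponents can be exponentially large~\cite{GGJ}, but for NZ sets they are
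polynomial, and the order of the maximum is an open problem. A single matrix
can have exponent $(n-1)^2+1$~\cite{Wielandt}. Voynov~\cite{Voynov} proved the
upper bound $(n^3+n^2-4n+2)/2$. Blondel, Jungers and Olshevsky~\cite{BJO}
showed that a bound $f(n)$ on the shortest reset words of $n$-state DFAs gives
the bound $2f(n)+n-1$ on the exponent. With the Pin--Frankl bound
$f(n)=(n^3-n)/6$~\cite{Frankl,Pin} this is $(n^3+2n-3)/3$, and the later
results of Szyku{\l}a~\cite{Szykula} and Shitov~\cite{Shitov} lower the leading
coefficient to about $0.331$. The \v{C}ern\'y conjecture $f(n)=(n-1)^2$ would
make the exponent quadratic. Gerencs\'er, Gusev and Jungers~\cite{GGJ} posed
the problem of proving a quadratic bound unconditionally, and they solved it
for matrices with total support. Catalano, Azfar, Charlier and
Jungers~\cite{CACJ} showed that a row or a column with any fixed number of
positive entries appears in a product of linear length. To our knowledge, no
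subcubic bound has been published for all NZ sets.

The usual way to a quadratic bound is the \emph{extension method}. A word $w$
\emph{extends} $S$ if $|Sw^{-1}|>|S|$, and one tries to pass from a singleton
to $Q$ by extending words of linear length. This works for Eulerian
automata~\cite{Kari}, on which the result for total support is based.
Kisielewicz and Szyku{\l}a~\cite{KS} showed that it fails in general, since a
subset may need $\varTheta(n^2)$ letters to be extended.

Their proof follows a second measure of the preimage,
the number of its states on one of two cycles. While the cardinality stays at
or below its initial value for a quadratic time, this measure advances at the
pace of one unit per $\varTheta(n)$ letters. In~\cite{KS} the second measure
serves to prove a lower bound for one series. For our upper bound, we
construct a steadily advancing measure for every primitive NZ
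set. As in the inverse breadth-first search used in~\cite{KS}, we keep a whole
family of preimages and discard the redundant ones.

In Section~\ref{sec:series} we show that the obstacle found in~\cite{KS} occurs
in primitive NZ sets. In Section~\ref{sec:weights} we construct the measure. We
deduce that, for every $R\ge8$, some product of length $O(n^3/R)$ has at most
$R$ columns whose sum is positive. In Section~\ref{sec:bounds} we obtain our
main result (Theorem~\ref{thm:main}): every primitive NZ set satisfies
$$\exp(\M)\le 56\,n^{5/2}+n-1.$$
This lowers the degree of the bound from $3$ to $5/2$, but it falls short of
the quadratic bound asked for in~\cite{GGJ}. We have not optimized the
constant.

We will twice use the following observation from~\cite{BJO}. Let $\M$ be
strongly connected, $\{z\}u^{-1}=Q$ and $z'v=Q$. Take a word $x$ with
$z'\in zx$ and $|x|\le n-1$. Then $q\,uxv=Q$ for all $q$, so $\M$ is primitive
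and
\begin{equation}\label{eq:join}
\exp(\M)\le |u|+|v|+n-1.
\end{equation}

\section{A Series of NZ Sets with Slowly Extendable Subsets}\label{sec:series}

The automata from~\cite{KS} have zero columns, so we give another series. It
combines their counting argument with the chain of transpositions from
Rystsov's automata with a sink~\cite{Rystsov97}.

Let $n=2k\ge4$, $L=\{1,\ldots,k\}$ and $U=\{k+1,\ldots,2k\}$. The set
$\mathcal{N}_n$ has the letters $t_1,\ldots,t_{n-1}$ and $c$. The letter $t_i$
exchanges $i$ with $i+1$ and fixes the other states, and
$$qc=\begin{cases}
L\cup\{k+1\},&\text{if $q=1$,}\\
\{k+q\},&\text{if $2\le q\le k$,}\\
\{q\},&\text{if $q\in U$.}
\end{cases}$$
Thus $\{i\}c^{-1}=\{1\}$ and $\{k+i\}c^{-1}=\{i,k+i\}$ for $i\in L$.

\begin{proposition}\label{pro:series}
The set $\mathcal{N}_n$ is a primitive NZ set, and every word extending $L$ has
length greater than $n^2/32$.
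\end{proposition}
\begin{proof}
The NZ property is clear, and the letters $t_i$ generate all permutations
of~$Q$. A set of at most $k$ states can be permuted into $U$, after which
$c^{-1}$ doubles it. A set of at least $k$ states can be permuted so as to
contain $U$, and $Uc^{-1}=Q$. Hence some product has a positive column. The set
$1c$ can be permuted onto $\{1\}\cup U$, whose image under $c$ is $Q$. Hence
some product has a positive row, and $\mathcal{N}_n$ is primitive
by~\eqref{eq:join}.

A shortest word extending $L$ does not start with a permutation, so it has the
form $cv$. Let $Y=Lv^{-1}$ and $j=|Y\cap U|$. Then
$k+1\le|Yc^{-1}|\le2j+1$, and so $j\ge k/2$. Define
$s(X)=\sum_{q\in X\cap U}(q-k)$. The preimage under $c$ preserves $s$, and the
preimage under $t_i$ increases it by at most one. Since $s(L)=0$, we obtain
$|v|\ge s(Y)\ge j(j+1)/2>k^2/8=n^2/32$.
\qed
\end{proof}

So a bound on the length of a single extension, summed over $n-1$ extensions,
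cannot give less than a cubic estimate for NZ sets.

\section{Extending Weights Instead of Cardinalities}\label{sec:weights}

Throughout this section $\M$ is complete and strongly connected.

\subsection{The Fork Forest}

We call an equivalence relation on $Q$ \emph{deterministic} if, for every class
$B$ and every letter $a$, the image $Ba$ lies in a single class. By induction,
every set $qw$ then lies in a single class, and the letters act on the classes
as a DFA. The following lemma is close to the partition argument
of~\cite{PV}.

\begin{lemma}\label{lem:forest}
There is a finest deterministic equivalence. Moreover, there is a forest $T$ on
$Q$, whose components are the classes of this equivalence, with the following
property: for every state $h$ and every edge $e$ of $T$, there is a word
$w_{h,e}$ of length at most $2n-2$ such that both ends of $e$ belong to
$hw_{h,e}$.
\end{lemma}
\begin{proof}
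Let $F_t$ be the graph on $Q$ in which two distinct states are adjacent if they
both belong to $gv$ for some state $g$ and some word $v$ with $|v|\le t$. Let
$\sim_t$ be the relation of lying in the same component of $F_t$. These
relations increase with $t$, and $\sim_0$ has $n$ classes. Hence $\sim_t$ equals
$\sim_{t+1}$ for some $t\le n-1$. Fix this $t$.

Let $a$ be a letter. For every state $y$, the set $ya$ is a non-empty clique of
$F_{t+1}$. If $\{y,y'\}$ is an edge of $F_t$, say $y,y'\in gv$, then
$ya\cup y'a\subseteq gva$ is also a clique of $F_{t+1}$. It follows that the
image under $a$ of a component of $F_t$ lies in one component of $F_{t+1}$. Thus
$\sim_t$ is deterministic. Every deterministic equivalence identifies the ends
of each edge of $F_t$, so $\sim_t$ is the finest one.

Let $T$ consist of a spanning tree of each component of $F_t$. An edge $e$ of
$T$ is contained in some $gv$ with $|v|\le n-1$. Choose a word $x$ with
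$g\in hx$ and $|x|\le n-1$, and put $w_{h,e}=xv$.
\qed
\end{proof}

We fix $T$ and the words $w_{h,e}$. We denote by $m$ the number of classes of
the finest deterministic equivalence, and by $\D(\M)$ the DFA on these classes,
which we call the \emph{largest deterministic quotient}. If $\M$ is primitive,
then $qw=Q$ for some $q$ and $w$, and therefore $m=1$.

\subsection{A Weight That Grows on Average}

An edge of $T$ is \emph{cut} by $S\subseteq Q$ if exactly one of its ends is in
$S$. Let $\partial S$ be the number of edges cut by $S$. For a row vector $\pi$
we write $\pi(S)=\sum_{q\in S}\pi(q)$.

Stationary vectors were used as weights of states by Friedman~\cite{Friedman},
and in the extension method by Steinberg~\cite{Steinberg} and by Berlinkov and
Szyku{\l}a~\cite{BS}. In a DFA such a weight is only preserved on average. Here
the branching gives it an explicit gain, however small some of the individual
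weights may be.

\begin{lemma}\label{lem:drift}
Suppose that $m<n$. There is a probability vector $\pi$ on $Q$ such that, for
every $S\subseteq Q$,
$$\frac{1}{n(n-m)}\sum_{h,e}\pi\bigl(Sw_{h,e}^{-1}\bigr)\ \ge\
\pi(S)+\frac{\partial S}{2n^2},$$
where the sum is over all $n$ states $h$ and all $n-m$ edges $e$ of $T$.
\end{lemma}
\begin{proof}
For each pair $(h,e)$ we define a stochastic matrix $P_{h,e}$. Its row $h$ has
the entry $1/2$ at each end of $e$. Every other row $q$ has a single entry $1$,
at an arbitrarily chosen state of the non-empty set $qw_{h,e}$. Let $P$ be the
average of these $n(n-m)$ matrices. Since $P$ is stochastic, there is a
probability vector $\pi$ with $\pi P=\pi$.

Let $\chi_S$ be the characteristic column vector of $S$. The entry of
$P_{h,e}\chi_S$ at a state $q$ is at most $1$, and it is zero unless
$q\in Sw_{h,e}^{-1}$. If $e$ is cut by $S$, then $h\in Sw_{h,e}^{-1}$, while the
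entry at $h$ is only $1/2$. Therefore
$$\pi\bigl(Sw_{h,e}^{-1}\bigr)\ \ge\ \pi P_{h,e}\chi_S+
\begin{cases}\pi(h)/2,&\text{if $e$ is cut by $S$,}\\0,&\text{otherwise.}
\end{cases}$$
We average over $(h,e)$. The first term gives $\pi P\chi_S=\pi(S)$. As
$\sum_h\pi(h)=1$, the second gives
$\partial S/(2n(n-m))\ge\partial S/(2n^2)$.
\qed
\end{proof}

\subsection{Covers and Their Boundaries}

The gain in Lemma~\ref{lem:drift} is large when $S$ cuts many edges. We now
show where to find such sets.

A \emph{cover} is a sequence $X_1,\ldots,X_r$ of subsets of $Q$ whose union is
$Q$. For $C\subseteq\{1,\ldots,r\}$ we put $X_C=\bigcup_{i\in C}X_i$. The cover
is \emph{reducible} if $X_C=Q$ for some $C$ with $|C|\le3r/4$. The first step of
the next proof is the sampling identity of G\"artner and Welzl~\cite{GW}, which
goes back to the method of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:sample}
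Let $X_1,\ldots,X_r$ be a cover that is not reducible, with $r\ge8m$. Let $D$
contain each index independently with probability $1/4$. Then
$\E\,\partial X_D\ge r/32$.
\end{lemma}
\begin{proof}
We draw $D$ in two rounds. First we put each index into a set $C$ with
probability $1/2$. Then we put each index of $C$ into $D$ with probability
$1/2$. All these choices are independent.

Call an index $i$ \emph{needed} if $X_i\not\subseteq X_{C\setminus\{i\}}$. Let
$\alpha$ and $\beta$ be the numbers of needed indices inside and outside $C$,
respectively. Whether $i$ is needed is independent of whether $i\in C$, so
$\E\alpha=\E\beta$. If an index $i\notin C$ is not needed, then
$X_i\subseteq X_C$. Thus the sets indexed by $C$ and by the $\beta$ needed
indices outside $C$ cover $Q$. The cover is not reducible, so
$|C|+\beta>3r/4$. Since $\E|C|=r/2$, we get
\begin{equation}\label{eq:needed}
\E\alpha=\E\beta>r/4.
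\end{equation}

Now fix $C$. For each needed $i\in C$, \emph{mark} one state
$q_i\in X_i\setminus X_{C\setminus\{i\}}$. The $\alpha$ marked states are
distinct, and $q_i\in X_D$ holds exactly when $i\in D$. So in the second round
the marked states fall into $X_D$ independently, each with probability $1/2$.

Consider a component of $T$ with $s\ge1$ marked states. Take a closed walk that
traverses each of its edges exactly twice, and list the marked states in the
order of their first visits. These visits delimit $s-1$ non-overlapping
segments of the walk. With probability $1/2$, exactly one end of a given
segment is in $X_D$, and then the segment traverses an edge cut by $X_D$. Each
edge is traversed only twice, so the expected number of cut edges in the
component is at least $(s-1)/4$. This also holds trivially for $s=0$.

Summing over the $m$ components, we have
$\E(\partial X_D\mid C)\ge(\alpha-m)/4$. By~\eqref{eq:needed} and $m\le r/8$,
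we conclude that $\E\,\partial X_D\ge(r/4-m)/4\ge r/32$.
\qed
\end{proof}

\begin{lemma}\label{lem:phase}
Let $X_1,\ldots,X_r$ be a cover with $8m\le r\le n$. There is a word $v$ of
length at most $96n^3/r$ such that the cover $X_1v^{-1},\ldots,X_rv^{-1}$ is
reducible.
\end{lemma}
\begin{proof}
We have $m<n$, so we can take $\pi$ from Lemma~\ref{lem:drift}. Let $D$ be the
random set from Lemma~\ref{lem:sample}. For a word $v$ define
$$\varPhi(v)=\E\,\pi\bigl(X_Dv^{-1}\bigr).$$
Since $\M$ is complete, the sets $X_iv^{-1}$ form a cover. Hence every state
lies in $X_Dv^{-1}=\bigcup_{i\in D}X_iv^{-1}$ with probability at least $1/4$,
and $1/4\le\varPhi(v)\le1$.

Suppose that this cover is not reducible. We apply Lemma~\ref{lem:drift} to
$S=X_Dv^{-1}$, take the expectation over $D$, and use Lemma~\ref{lem:sample}.
Neither $\pi$ nor the words $w_{h,e}$ depend on $D$, so
$$\frac{1}{n(n-m)}\sum_{h,e}\varPhi(w_{h,e}v)\ \ge\
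\varPhi(v)+\frac{\E\,\partial(X_Dv^{-1})}{2n^2}\ \ge\
\varPhi(v)+\frac{r}{64n^2}.$$
Thus $\varPhi(w_{h,e}v)\ge\varPhi(v)+r/(64n^2)$ for some pair $(h,e)$.

We start from the empty word and prepend such words $w_{h,e}$ as long as the
cover is not reducible. The total increase of $\varPhi$ is at most $3/4$, so
this happens at most $48n^2/r$ times. Each time we add fewer than $2n$ letters.
\qed
\end{proof}

\begin{theorem}\label{thm:cover}
For every real $R\ge8m$ there are a set $S\subseteq Q$ and a word $u$ such that
$$Su^{-1}=Q,\qquad |S|\le R,\qquad |u|\le 384\,n^3/R.$$
\end{theorem}
\begin{proof}
We maintain a pair $(S,u)$ with $Su^{-1}=Q$, starting from $S=Q$ and the empty
word. Suppose that $r=|S|>R$. The sets $\{z\}u^{-1}$, for $z\in S$, form a
cover. By Lemma~\ref{lem:phase} there are a word $v$ with $|v|\le96n^3/r$ and a
subset $S'\subseteq S$ with $|S'|\le3r/4$ such that $S'(vu)^{-1}=Q$. We replace
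$(S,u)$ with $(S',vu)$, and repeat this until $|S|\le R$.

Read from the last step backwards, the values of $r$ exceed
$R,\ \frac43R,\ (\frac43)^2R,\ldots$ Hence
$|u|\le(96n^3/R)\sum_{i\ge0}(3/4)^i=384n^3/R$.
\qed
\end{proof}

\section{Positive Columns and Positive Products}\label{sec:bounds}

We merge the remaining states in pairs, by the classical argument.

\begin{lemma}\label{lem:pairs}
Let $\M$ be complete and have a product with a positive column. For every
non-empty $S\subseteq Q$ there are a state $z$ and a word $v$ such that
$S\subseteq\{z\}v^{-1}$ and $|v|\le(|S|-1)n^2/2$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. For a singleton the empty word suffices. Otherwise
take distinct $p,q\in S$. There is a word $x$ with $px\cap qx\ne\emptyset$, and
we choose a shortest one. Consider two paths labeled by $x$ that lead from $p$
and $q$ to a common state. By minimality, the paths do not meet before the end,
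and they do not occupy the same unordered pair of states twice. So
$|x|\le\binom n2$.

For each $s\in S$ choose a state of $sx$, making the same choice for $p$ and
$q$. The chosen states form a set $S'$ with $|S'|<|S|$ and
$S\subseteq S'x^{-1}$. If $v'$ is the word given by induction for $S'$, then
$v=xv'$ is as required.
\qed
\end{proof}

\begin{theorem}\label{thm:column}
Let $\M$ be complete and strongly connected, and let it have a product with a
positive column. Then $\D(\M)$ has a reset word, and
$$\rt(\D(\M))\ \le\ \pc(\M)\ \le\ \rt(\D(\M))+28\,n^{5/2}.$$
\end{theorem}
\begin{proof}
If $z\in qw$ for all $q$, then all the sets $qw$ lie in the class of $z$, so $w$
is a reset word of $\D(\M)$. This gives the first inequality.

For the second one, suppose that $Su^{-1}=Q$, and take $z$ and $v$ from
Lemma~\ref{lem:pairs}. Then $\{z\}(uv)^{-1}\supseteq Su^{-1}=Q$, and so
\begin{equation}\label{eq:finish}
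\pc(\M)\le|u|+|S|\,n^2/2.
\end{equation}
We consider two cases.
\begin{enumerate}
\item $m\le3\sqrt n$. Then $R=28\sqrt n\ge8m$. Theorem~\ref{thm:cover} gives $S$
and $u$ with $|S|\le28\sqrt n$ and $|u|\le\frac{384}{28}n^{5/2}<14n^{5/2}$.
By~\eqref{eq:finish}, $\pc(\M)\le28n^{5/2}$.
\item $m>3\sqrt n$. Let $S$ be a smallest class, so $|S|<\sqrt n/3$. The DFA
$\D(\M)$ is strongly connected, so it can be reset to the class $S$ by a word
$u$ of length at most $\rt(\D(\M))+m-1$. Every set $qu$ is then a non-empty
subset of $S$, so $Su^{-1}=Q$. By~\eqref{eq:finish},
$\pc(\M)\le\rt(\D(\M))+n+n^{5/2}/6$.
\end{enumerate}
In both cases the claimed bound holds.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Every primitive NZ set $\M$ of $n\times n$ matrices satisfies
$$\exp(\M)\le56\,n^{5/2}+n-1.$$
\end{theorem}
\begin{proof}
The set $\M$ is complete, and since it is primitive, it is strongly connected
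and $m=1$. Thus $\rt(\D(\M))=0$, and Theorem~\ref{thm:column} gives a product of
length at most $28n^{5/2}$ with a positive column.

The transposed matrices also form a primitive NZ set, so they have such a
product too. Its transpose is a product of matrices from $\M$, of the same
length, with a positive row. Now we apply~\eqref{eq:join}.
\qed
\end{proof}

Theorem~\ref{thm:column} applies in particular to irreducible sets of
stochastic matrices, where a positive column means that consensus can be
reached. Chevalier, Hendrickx and Jungers~\cite{CHJ} bounded the length of the
shortest such product by $O(n^3)$. With the Pin--Frankl bound for $\D(\M)$, we
now get $(m^3-m)/6+28n^{5/2}$ for irreducible sets. So only the deterministic
quotient can contribute a cubic term.

\subsection{Deterministic Automata}

The class of DFAs introduced in~\cite{GGJ} has maximal reset length of the same
order as the maximal exponent of NZ sets. By Theorem~\ref{thm:main}, this
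length is $O(n^{5/2})$.

We give one more class. A DFA is \emph{simple} if its only congruences are the
equality and the universal relation. Rystsov~\cite{Rystsov00} proved a quadratic
bound for automata in which every letter is a permutation or moves exactly one
state. For simple automata, a single letter of the latter kind gives a subcubic
bound, whatever the other letters are.

\begin{corollary}\label{cor:dfa}
Let $\mathcal{A}$ be a simple strongly connected DFA with $n$ states that has a
reset word. Suppose that some letter moves exactly one state, or that the
actions of two letters differ at exactly one state. Then
$\rt(\mathcal{A})\le28\,n^{5/2}$.
\end{corollary}
\begin{proof}
In both cases there are words $x,y$ of length at most $1$ whose actions differ
at exactly one state $h$. Add to $\mathcal{A}$ a nondeterministic letter $f$
that leads from each state $q$ to both $qx$ and $qy$. A deterministic
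equivalence of the resulting set is a congruence of $\mathcal{A}$ that
identifies the distinct states $hx$ and $hy$. It is therefore universal, and
$m=1$. By Theorem~\ref{thm:column}, there are a state $z$ and a word $w$ with
$\{z\}w^{-1}=Q$ and $|w|\le28n^{5/2}$.

For every $S\subseteq Q$ we have $Sf^{-1}=Sx^{-1}\cup Sy^{-1}$. The two sets on
the right can differ only in $h$, so one of them equals their union. Going
through $w$ from right to left, we can thus replace each $f$ with $x$ or $y$
without changing the current preimage. The result is a reset word of
$\mathcal{A}$ of length at most $|w|$.
\qed
\end{proof}

Our method needs branching. For a DFA we have $m=n$, so
Theorem~\ref{thm:column} says nothing about the \v{C}ern\'y conjecture in
general. For NZ sets, the degree $5/2$ comes from balancing the cost $n^3/R$ of
Theorem~\ref{thm:cover} against the cost $Rn^2$ of Lemma~\ref{lem:pairs}. The
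first cost contains a factor $n/R$ because the edge $e$ is averaged over all of
$T$, while only about $R$ edges are guaranteed to be cut. Averaging over the cut
edges alone would remove this factor, but then the stationarity of $\pi$ could
no longer be used. Whether this loss can be avoided, and whether the maximal
exponent of NZ sets is $O(n^2)$, remain open.

\end{document}
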